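\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\ch{\axiomfont{CH}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\ma{\axiomfont{MA}}
\newcommand\mac{\axiomfont{MA}(\mathrm{Cohen})}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\cc{\mathfrak c}
\newcommand\uu{\mathfrak u}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
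\newcommand\sR{{}^*\mathbb R}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\renewcommand\mid{\mathrel{|}\allowbreak}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}

\title{Hausdorff ultrafilters, Cohen reals and the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An ultrafilter is Hausdorff if distinct elements of its ultrapowers can always be separated by standard sets. We address the problem of Di~Nasso and Forti on the existence of such ultrafilters over uncountable sets, and obtain three results.
\begin{enumerate}
\item Under Martin's Axiom, an infinite cardinal carries a regular Hausdorff ultrafilter exactly when it is smaller than the continuum.
\item After adding measurably many Cohen reals, the set of reals carries a uniform Hausdorff ultrafilter. The earlier route to such an ultrafilter goes through a hypothesis with the strength of infinitely many Woodin cardinals.
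\item In the same model, there is a nonstandard real line that is uniform, Hausdorff and $\cc$-saturated. No higher degree of saturation is possible.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

Every element $[f]$ of an ultrapower $A^S/U$ determines an ultrafilter over $A$, namely $f_*U:=\{B\s A\mid f^{-1}[B]\in U\}$. The ultrapower is thereby mapped into the \v{C}ech--Stone compactification of the discrete space $A$. When this map is injective, a nonstandard element may be identified with the collection of its standard properties. Ultrafilters over $\omega$ with this feature have been studied since the 1970s (see \cite{daguenet}), with selective ultrafilters as the basic example. Over uncountable sets they are much harder to find, because the usual ultrapowers there realize too many types.

\begin{definition}
Let $U$ be an ultrafilter over an infinite set $S$, and let $\lambda$ be an infinite cardinal.
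\begin{enumerate}
\item $U$ is \emph{Hausdorff} if any two functions $f,g$ on $S$ with $f_*U=g_*U$ agree on a set in $U$.
\item $U$ is \emph{uniform} if all of its members have size $|S|$.
\item $U$ is \emph{$\lambda$-regular} if it has a point-finite subfamily of size $\lambda$. It is \emph{regular} if it is $|S|$-regular.
\end{enumerate}
\end{definition}

The uncountable case was taken up by Kanamori and Taylor \cite{KT}, under the name of \emph{separating} ultrafilters. They proved that, assuming $\ch$, a Hausdorff ultrafilter is never $\aleph_1$-regular. Di~Nasso and Forti \cite{DF06} showed in $\zfc$ that a Hausdorff ultrafilter is never $\uu$-regular, where $\uu$ is the least size of a base for a nonprincipal ultrafilter over $\omega$. These theorems leave open whether an uncountable cardinal can ever carry a regular Hausdorff ultrafilter. A positive answer needs some hypothesis beyond $\zfc$, since by work of Cancino-Manr\'iquez \cite{cancino} there may be no nonprincipal Hausdorff ultrafilter even over $\omega$. Our first theorem provides one from Martin's Axiom ($\ma$), and shows that the bound $\uu$ can be attained.

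\begin{mainthm}\label{thmA}
Assume $\ma$. An infinite cardinal $\nu$ carries a regular Hausdorff ultrafilter iff $\nu<\cc$. For such $\nu$, the ultrafilter may be taken to be $\nu^+$-good.
\end{mainthm}

At the continuum itself, regular ultrafilters are of no use, as $\uu\le\cc$. This is the case of interest in nonstandard analysis.

\begin{definition}
A \emph{nonstandard real line} is a proper elementary extension $\sR$ of the structure consisting of $\R$ with all of its finitary relations and functions. For $a\in\sR$, put $U_a:=\{A\s\R\mid a\in{}^*A\}$. We say that $\sR$ is
\begin{enumerate}
\item \emph{Hausdorff} if the map $a\mapsto U_a$ is injective;
\item \emph{uniform} if $U_a$ is uniform for some $a$;
\item \emph{$\chi$-saturated} if every family of fewer than $\chi$ parametrically definable subsets of $\sR$ with the finite intersection property has a common point.
\end{enumerate}
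\end{definition}

Di~Nasso and Forti \cite{DF05} (see also \cite{forti}) asked about the consistency of a nonstandard real line that is both uniform and Hausdorff. This amounts to the existence of a uniform Hausdorff ultrafilter over $\R$. Such an ultrafilter is nonregular, which points to large cardinals at the level of a measurable (see Fact~\ref{donder}). The closest earlier result involves the following notion.

\begin{definition}[Silver, \cite{silver}]
Let $U$ be a uniform ultrafilter over $S$, and let $\nu<|S|$. A \emph{finest partition for $U$ into $\nu$ pieces} is a map $\pi$ from $S$ to a set of size $\nu$ such that $\pi_*U$ is uniform, and every function on $S$ whose range has size $<|S|$ agrees on a set in $U$ with a function of the form $h\circ\pi$.
\end{definition}

Building on work of Laver \cite{laver} and Woodin, Kanamori \cite{kanamori} used $\diamondsuit$ and an $\aleph_1$-dense ideal to construct uniform ultrafilters over $\omega_1$ that have a finest partition. His construction can be used to obtain a uniform Hausdorff ultrafilter over $\R$ in the presence of $\ch$, and we know of no other earlier source of such ultrafilters. By a theorem of Woodin \cite{woodin}, an $\aleph_1$-dense ideal over $\omega_1$ has the consistency strength of infinitely many Woodin cardinals. The main result of this paper is that one measurable cardinal suffices, together with plain Cohen forcing.

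\begin{mainthm}\label{thmB}
Suppose that $\kappa$ is measurable, and add $\kappa$ Cohen reals. In the extension, for every infinite cardinal $\nu<\cc$, there is a uniform Hausdorff ultrafilter over $\R$ that is $\nu$-regular and $\nu^+$-good, and has a finest partition into $\nu$ pieces.
\end{mainthm}

By allowing limit ultrapowers, we can reach the greatest degree of saturation that the Hausdorff property permits.

\begin{mainthm}\label{thmC}
In the model of Theorem~\ref{thmB}, there is a nonstandard real line that is uniform, Hausdorff and $\cc$-saturated.
\end{mainthm}

The measurable cardinal is necessary for the full conclusion of Theorem~\ref{thmB} with $\cc>\aleph_1$; see Corollary~\ref{equi}. For the bare existence of a uniform Hausdorff ultrafilter over $\R$, a theorem of Donder gives the same lower bound, unless $\cc$ is regular and the core model computes its successor incorrectly. We do not settle that remaining case.

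Let us describe the proof of Theorem~\ref{thmB}. In the extension, adding $2^\cc$ further Cohen reals produces a normal measure on the old subsets of $\cc$. We average these generic measures along an ultrafilter $D$ over a small set. Averages of this kind are used by Ben-David and Magidor \cite{BM} and by Lambie-Hanson, Rinot and Zhang \cite{LRZ} to produce indecomposable ultrafilters. For the average to be an ultrafilter we need, as in the constructions of nonregular ultrafilters from dense or layered ideals \cite{laver,kanamori,FMS,huberich}, a filter that is generic for the $D$-ultrapower of the forcing. Here there are $2^\cc$ dense sets to meet, whereas the construction of $D$ is over after $\cc$ steps. We deal with this by viewing the Cohen coordinates as branches of the ground model tree $2^{<\kappa}$, and meeting many dense sets at once on each level of the tree, in the manner of a morass construction. No assumption is made on the value of $2^\kappa$.

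\subsection{Organization of this paper}
In Section~\ref{sec:local}, we set up a framework that treats ultrapowers and limit ultrapowers together.

In Section~\ref{sec:ma}, we construct Hausdorff ultrafilters from a fragment of $\ma$, and prove Theorem~\ref{thmA}.

In Section~\ref{sec:generic}, we carry out the construction along the tree.

In Section~\ref{sec:continuum}, we prove Theorems \ref{thmB} and \ref{thmC}, and discuss their optimality.

Section~\ref{sec:questions} collects a few problems that remain.

\subsection{Notation and conventions}
We write $\cc$ for $2^{\aleph_0}$. For a set $J$, $\C(J)$ is the poset of finite partial functions from $J$ to $\omega$, ordered by reverse inclusion. Its antichains are countable, and the union of finitely many pairwise compatible conditions is a condition. By \emph{adding $\kappa$ Cohen reals} we mean forcing with $\C(\kappa)$.

An ultrafilter $U$ is \emph{$\nu^+$-good} \cite{keislergood} if for every $\s$-reversing map $h:[\nu]^{<\omega}\to U$ there is $h':[\nu]^{<\omega}\to U$ such that $h'(s)\s h(s)$ and $h'(s\cup t)=h'(s)\cap h'(t)$ for all $s,t$. Note that $f_*U\ne g_*U$ iff $f[Y]\cap g[Y]=\emptyset$ for some $Y\in U$.

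\section{Local ultrafilters and their ultrapowers}\label{sec:local}

From now until the proofs of Theorems \ref{thmB} and \ref{thmC} are complete, we work in a universe in which $\kappa:=\cc$ satisfies $\kappa^{<\kappa}=\kappa$. In particular, $\kappa$ is regular. Fix an infinite cardinal $\nu\le\kappa$, and put
\[
I:=[\nu]^{<\omega},\qquad \Gamma:=\{\gamma<\kappa\mid\omega\le\gamma\le\nu\}.
\]
Every subset of $\Gamma$ of size $<\kappa$ has an upper bound in $\Gamma$. A subset of $I$ is \emph{cofinal} if it is cofinal in $(I,{\s})$. The noncofinal subsets of $I$ form an ideal.

\begin{definition}
Let $K$ be a nonempty set and let $\delta\in\Gamma$. A function $h$ on $I\times K$ is \emph{$\delta$-local} if $h(i,\alpha)=h(i\cap\delta,\alpha)$ for all $(i,\alpha)\in I\times K$. It is \emph{local} if it is $\delta$-local for some $\delta\in\Gamma$. We apply the same terms to subsets of $I\times K$, via their characteristic functions. Identifying $I$ with $I\times 1$, we also apply them to subsets of $I$ and to functions and sequences with domain $I$.
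\end{definition}

If $\nu<\kappa$, then everything is $\nu$-local. The case $\nu=\kappa$ is needed only for Theorem~\ref{thmC}, so a reader interested in Theorems \ref{thmA} and \ref{thmB} may ignore locality altogether. We shall use three simple observations, often tacitly.
\begin{itemize}
\item[(L1)] Any fewer than $\kappa$ local objects are $\delta$-local for a common $\delta\in\Gamma$, which may be taken to be at least as large as any given element of $\Gamma$. Anything defined pointwise from these objects is again $\delta$-local.
\item[(L2)] A $\delta$-local set $X\s I$ is cofinal iff every $s\in[\delta]^{<\omega}$ is included in a member of $X$.
\item[(L3)] A $\delta$-local function on $I$ takes at most $|\delta|<\kappa$ values. There are at most $\kappa$ local functions from $I$ to a given set of size $\le\kappa$.
\end{itemize}

\begin{definition}\label{deflocal}
A \emph{local ultrafilter} over $I\times K$ is an ultrafilter $U$ on the algebra of local subsets of $I\times K$. We say that $U$ is
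\begin{enumerate}
\item \emph{fine} if $\{(i,\alpha)\mid\beta\in i\}\in U$ for every $\beta<\nu$;
\item \emph{Hausdorff} if for any two local functions $f,g$ there is $Y\in U$ such that either $f\restriction Y=g\restriction Y$ or $f[Y]\cap g[Y]=\emptyset$;
\item \emph{good} if for every $\gamma\in\Gamma$ and every sequence $\langle X_s\mid s\in[\gamma]^{<\omega}\rangle$ of members of $U$, there is a local function $d:I\times K\to[\gamma]^{<\omega}$ such that, for all $\beta<\gamma$,
\[
\{x\in I\times K\mid \beta\in d(x)\ \&\ x\in X_{d(x)}\}\in U.
\]
\end{enumerate}
\end{definition}

Given a local ultrafilter $U$, let $\R_U$ be the structure of all local functions from $I\times K$ to $\R$, taken modulo $U$. This is a limit ultrapower in the sense of Keisler \cite{keislerlimit}.

\begin{prop}\label{translate}
Suppose that $U$ is a fine, Hausdorff, good local ultrafilter over $I\times K$.
\begin{enumerate}
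\item If $\nu<\kappa$, then $U$ is a $\nu$-regular, $\nu^+$-good Hausdorff ultrafilter.
\item If $\nu=\kappa$, then $\R_U$ is a $\kappa$-saturated Hausdorff nonstandard real line.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Here $U$ measures all subsets of $I\times K$, and it is Hausdorff in the usual sense. The sets in Definition~\ref{deflocal}(1) form a point-finite family. Given $h:[\nu]^{<\omega}\to U$, obtain $d$ from Definition~\ref{deflocal}(3) with $X_s:=h(s)$. If $h$ is $\s$-reversing, then $h'(s):=\{x\mid s\s d(x)\ \&\ x\in h(d(x))\}$ is the required refinement.

(2) \L o\'s's theorem holds for $\R_U$, because a Skolem function applied pointwise to local functions gives a local function. So $\R_U$ is an elementary extension of $\R$. If $[f]\ne[g]$, then there is $Y\in U$ with $f[Y]\cap g[Y]=\emptyset$, and the set $f[Y]$ belongs to $U_{[f]}\setminus U_{[g]}$.

Next, let $\gamma\in\Gamma$, and let $\{\varphi_\beta(v,[\vec f_\beta])\mid\beta<\gamma\}$ be finitely satisfiable in $\R_U$. For $s\in[\gamma]^{<\omega}$, let $X_s$ be the set of all $x$ such that $\bigwedge_{\beta\in s}\varphi_\beta(v,\vec f_\beta(x))$ has a solution in $\R$. Then $X_s\in U$, so we may take $d$ as in Definition~\ref{deflocal}(3). If $x\in X_{d(x)}$, let $a(x)$ be the least solution for $s=d(x)$ in a fixed well-ordering of $\R$. Otherwise, let $a(x):=0$. Then $a$ is local by (L1), and $[a]$ satisfies every $\varphi_\beta$. Thus $\R_U$ is $\kappa$-saturated, and in particular it is a proper extension.
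\end{proof}

\section{Martin's Axiom and regular Hausdorff ultrafilters}\label{sec:ma}

$\mac$ is the assertion that for every set $J$ and every family of fewer than $\cc$ dense subsets of $\C(J)$, there is a function $r:J\to\omega$ that extends a member of each of them. We assume $\mac$ throughout this section. The construction below is a recursion of length $\kappa$ in which each requirement is met by a sufficiently generic Cohen function, as in Canjar's construction of selective ultrafilters \cite{canjar}.

\begin{definition}
A \emph{base} is a nonempty family $F$ of fewer than $\kappa$ local cofinal subsets of $I$ that is closed under finite intersections. A set is \emph{$F$-large} if it includes a member of $F$.
\end{definition}

The union of an increasing chain of fewer than $\kappa$ bases is a base. If $F$ is a base and $\mathcal Y$ is a family of fewer than $\kappa$ local sets, then $F\cup\mathcal Y$ extends to a base as soon as all of its finite intersections are cofinal.

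\begin{lemma}\label{choice}
Let $\langle C_i\mid i\in I\rangle$ be a local sequence of nonempty countable sets. Let $\mathcal R$ be a family of fewer than $\kappa$ local sequences $R=\langle R_i\mid i\in I\rangle$ such that $R_i\s C_i$ for all $i$, and $\{i\mid R_i\ne\emptyset\}$ is cofinal. Then there is a local $q\in\prod_{i\in I}C_i$ such that $\{i\mid q(i)\in R_i\}$ is cofinal for every $R\in\mathcal R$.
\end{lemma}
\begin{proof}
Fix $\delta\in\Gamma$ for which all the given sequences are $\delta$-local, and put $J:=[\delta]^{<\omega}$. For each $i\in J$, fix a surjection $c_i:\omega\to C_i$. Given $R\in\mathcal R$ and $s\in J$, there are infinitely many $i\in J$ with $s\s i$ and $R_i\ne\emptyset$. Hence
\[
\{r\in\C(J)\mid\exists i\in\dom(r)\,[s\s i\ \&\ c_i(r(i))\in R_i]\}
\]
is dense. Let $r:J\to\omega$ extend a member of each of these sets, and put $q(i):=c_{i\cap\delta}(r(i\cap\delta))$. The conclusion follows from (L2).
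\end{proof}

\begin{lemma}\label{separate}
For every base $F$ and all local functions $f,g$ on $I$, there are a base $F'\supseteq F$ and a set $Y\in F'$ such that either $f\restriction Y=g\restriction Y$ or $f[Y]\cap g[Y]=\emptyset$.
\end{lemma}
\begin{proof}
Call a local set $Y$ \emph{positive} if $X\cap Y$ is cofinal for all $X\in F$. The local sets that are not positive form a proper ideal, and it suffices to find a positive $Y$ with one of the two properties. We are done if $\{i\mid f(i)=g(i)\}$ is positive. We are also done if, for some $a$, one of the sets $\{i\mid f(i)=a\ne g(i)\}$ and $\{i\mid g(i)=a\ne f(i)\}$ is positive. So suppose that none of these sets is positive. Then for every finite set $u$, the following set is positive:
\[
N_u:=\{i\in I\mid f(i)\ne g(i)\ \&\ f(i),g(i)\notin u\}.
\]
Fix $\delta\in\Gamma$ such that $f$, $g$ and all members of $F$ are $\delta$-local, and put $J:=\im(f)\cup\im(g)$. For $X\in F$ and $s\in[\delta]^{<\omega}$, the set
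\[
\{r\in\C(J)\mid\exists i\in X\,[s\s i\ \&\ r(f(i))=0\ \&\ r(g(i))=1]\}
\]
is dense, since a condition with domain $u$ can be extended into it using any $i\in X\cap N_u$ that includes $s$. Let $r:J\to\omega$ extend a member of each of these sets, and put $Y:=\{i\mid r(f(i))=0\ \&\ r(g(i))=1\}$. Then $f[Y]\cap g[Y]=\emptyset$, and $Y$ is positive by (L2).
\end{proof}

\begin{lemma}\label{refine}
Suppose that $F$ is a base, $\gamma\in\Gamma$, and $\langle X_s\mid s\in[\gamma]^{<\omega}\rangle$ is a sequence of $F$-large local sets. Then there are a base $F'\supseteq F$ and a local $d:I\to[\gamma]^{<\omega}$ such that $Y_\beta:=\{i\mid\beta\in d(i)\ \&\ i\in X_{d(i)}\}$ is in $F'$ for all $\beta<\gamma$.
\end{lemma}
\begin{proof}
Put $C_i:=\mathcal P(i\cap\gamma)$. For $X\in F$ and $s\in[\gamma]^{<\omega}$, let $R^{X,s}_i:=\{s\}$ if $s\s i\in X\cap X_s$, and let $R^{X,s}_i:=\emptyset$ otherwise. Lemma~\ref{choice} applies to these sequences, and yields a function $d$. For all $X$ and $s$, the set $X\cap\bigcap_{\beta\in s}Y_\beta$ includes $\{i\mid d(i)\in R_i^{X,s}\}$, and so it is cofinal.
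\end{proof}

We record the bookkeeping in a form that allows other steps to be inserted later.

\begin{lemma}\label{Phi}
There is a function $\Phi$ that assigns to each $\eta<\kappa$ and each base $F$ a base $\Phi(\eta,F)\supseteq F$, with the following property. Suppose that $\langle F_\eta\mid\eta<\kappa\rangle$ is an increasing sequence of bases such that $F_\eta\supseteq\Phi(\eta,\bigcup_{\xi<\eta}F_\xi)$ whenever $0<\eta<\kappa$. Then
\[
D:=\{X\s I\mid X\text{ is local, and is }F_\eta\text{-large for some }\eta<\kappa\}
\]
is a fine, Hausdorff, good local ultrafilter over $I$.
\end{lemma}
\begin{proof}
There are $\kappa$ pairs of local functions from $I$ to $\kappa$, and $\kappa$ sequences $\langle X_s\mid s\in[\gamma]^{<\omega}\rangle$ of local sets with $\gamma\in\Gamma$. List all these objects in order type $\kappa$, each appearing cofinally often. If the $\eta^{\text{th}}$ object is a pair of functions, obtain $\Phi(\eta,F)$ from Lemma~\ref{separate}. If it is a sequence of $F$-large sets, obtain $\Phi(\eta,F)$ from Lemma~\ref{refine}. Otherwise, let $\Phi(\eta,F):=F$.

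Clearly, $D$ is a filter on the algebra of local sets, and its members are cofinal. By (L3), the ranges of any two local functions may be jointly injected into $\kappa$, so $D$ satisfies Definition~\ref{deflocal}(2). Applying this to the characteristic function of a local set and the constant function $0$, we see that $D$ is a local ultrafilter. It is fine, since $\{i\mid\beta\notin i\}$ is not cofinal. Finally, any fewer than $\kappa$ members of $D$ are $F_\eta$-large for a common $\eta$, and hence $D$ is good.
\end{proof}

For the negative half of Theorem~\ref{thmA} we recall the known obstruction, which needs none of our standing assumptions.

\begin{fact}[Di~Nasso--Forti, \cite{DF05,DF06}]\label{bound}
No Hausdorff ultrafilter is $\uu$-regular, and no Hausdorff nonstandard real line is $\uu^+$-saturated.
\end{fact}
\begin{proof}
Let $\{B_\beta\mid\beta<\uu\}$ generate a nonprincipal ultrafilter $E$ over $\omega$. If $\langle X_\beta\mid\beta<\uu\rangle$ is a point-finite sequence in $U$, choose distinct $f(x),g(x)$ in $\omega\cap\bigcap\{B_\beta\mid x\in X_\beta\}$ for each $x$. Then $f_*U=E=g_*U$. Similarly, in a $\uu^+$-saturated line, $\bigcap_{\beta<\uu}{}^*B_\beta$ has two distinct elements $a,b$, and then $U_a=U_b$.
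\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
$\ma$ implies $\mac$ and $\uu=\cc=\cc^{<\cc}$. So Fact~\ref{bound} excludes every $\nu\ge\cc$. If $\nu<\cc$, put $F_0:=\{I\}$ and $F_\eta:=\Phi(\eta,\bigcup_{\xi<\eta}F_\xi)$ for $0<\eta<\kappa$. Since $|I|=\nu$, the result follows from Lemma~\ref{Phi} and Proposition~\ref{translate}(1).
\end{proof}

\section{A generic filter for an ultrapower of Cohen forcing}\label{sec:generic}

In this section, $\kappa$ is strongly inaccessible in $V$, $G$ is $\C(\kappa)$-generic over $V$, and we work in $V[G]$. It is standard that $\cc=\kappa=\kappa^{<\kappa}$ and $\mac$ hold there, so Sections \ref{sec:local} and \ref{sec:ma} are available. For $\xi\le\kappa$, let $T_\xi:=({}^\xi2)^V$. A \emph{$\xi$-string} is a local function from $I$ to $\C(T_\xi)$. Our goal is the following.

\begin{thm}\label{generic}
There are a fine, Hausdorff, good local ultrafilter $D$ over $I$ and a nonempty set $H$ of $\kappa$-strings with the following property. Suppose that $\gamma\in\Gamma$, that $\langle p_\beta\mid\beta<\gamma\rangle$ is a sequence of members of $H$, and that $\langle E_i\mid i\in I\rangle$ is a local sequence of dense open subsets of $\C(T_\kappa)$. Then there is $q\in H$ such that
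\begin{enumerate}
\item $q(i)\in E_i$ for all $i\in I$;
\item $\{i\in I\mid q(i)\supseteq p_\beta(i)\}\in D$ for all $\beta<\gamma$.
\end{enumerate}
\end{thm}

\subsection{Working on one level}

\begin{definition}
Let $\eta<\kappa$. An \emph{$\eta$-approximation} is a pair $(F,P)$ such that $F$ is a base, $P$ is a set of fewer than $\kappa$ many $\eta$-strings, and for all $p,p'\in P$ the set
\[
[p\parallel p']:=\{i\in I\mid p(i)\text{ is compatible with }p'(i)\}
\]
is $F$-large.
\end{definition}

We order $\eta$-approximations by coordinatewise inclusion. The union of an increasing chain of fewer than $\kappa$ of them is again an $\eta$-approximation.

\begin{lemma}\label{meet}
Suppose that $(F,P)$ is an $\eta$-approximation, $\gamma\in\Gamma$, $\langle p_\beta\mid\beta<\gamma\rangle$ is a sequence of members of $P$, and $\langle A_i\mid i\in I\rangle$ is a local sequence of maximal antichains of $\C(T_\eta)$. Then there is an $\eta$-approximation $(F',P\cup\{q\})$ with $F'\supseteq F$ such that
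\begin{enumerate}
\item $q(i)$ extends a member of $A_i$ for all $i\in I$;
\item $Y_\beta:=\{i\in I\mid q(i)\supseteq p_\beta(i)\}$ is in $F'$ for all $\beta<\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\in I$, let
\[
C_i:=\C(T_\eta)\cap\Bigl\{a\cup\bigcup\nolimits_{\beta\in s}p_\beta(i)\Bigm| a\in A_i,\ s\s i\cap\gamma\Bigr\}.
\]
This is a local sequence of countable sets, and $C_i\supseteq A_i\ne\emptyset$. To each triple $z=(X,w,s)$ with $X\in F$, $w\in[P]^{<\omega}$ and $s\in[\gamma]^{<\omega}$, we associate a local sequence $R^z$ as follows. If $i\notin X$, then $R^z_i:=\emptyset$. If $i\in X$, then $R^z_i$ consists of those members of $C_i$ that extend $p_\beta(i)$ for all $\beta\in s$ and are compatible with $p(i)$ for all $p\in w$.

\begin{claim}
For every triple $z=(X,w,s)$, the set $\{i\mid R^z_i\ne\emptyset\}$ is cofinal.
\end{claim}
\begin{proof}
Put $w':=w\cup\{p_\beta\mid\beta\in s\}$. The set $X':=X\cap\bigcap_{p,p'\in w'}[p\parallel p']$ is $F$-large, hence cofinal. Let $i\in X'$ include $s$. Then $\bigcup_{p\in w'}p(i)$ is a condition, so it is compatible with some $a\in A_i$. It follows that $a\cup\bigcup_{\beta\in s}p_\beta(i)$ belongs to $R_i^z$.
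\end{proof}

There are fewer than $\kappa$ triples, so Lemma~\ref{choice} gives a local $q\in\prod_{i\in I}C_i$ for the sequences $R^z$. Clause~(1) is immediate. For every $z=(X,w,s)$, the set
\[
X\cap\bigcap_{p\in w}[q\parallel p]\cap\bigcap_{\beta\in s}Y_\beta
\]
includes the cofinal set $\{i\mid q(i)\in R_i^z\}$. Therefore there is a base $F'\supseteq F$ that contains $[q\parallel p]$ for all $p\in P$ and $Y_\beta$ for all $\beta<\gamma$.
\end{proof}

\subsection{Moving between levels}
For $\xi\le\eta\le\kappa$, let $\Sigma(\xi,\eta)$ be the set of all maps $\sigma:T_\xi\to T_\eta$ that \emph{belong to $V$} and satisfy $t\s\sigma(t)$ for all $t\in T_\xi$. This set is nonempty, and $\Sigma(\xi,\xi)$ contains only the identity. Since $\kappa$ is inaccessible in $V$,
\[
|T_\eta|<\kappa\quad\text{and}\quad|\Sigma(\xi,\eta)|<\kappa\qquad\text{whenever }\xi\le\eta<\kappa.
\]
Each $\sigma\in\Sigma(\xi,\eta)$ is injective, so it sends a condition $r\in\C(T_\xi)$ to the condition $\sigma r:=\{(\sigma(t),n)\mid(t,n)\in r\}$. We let $\sigma$ act pointwise on sets of conditions and on $\xi$-strings. A set $A\s\C(T_\xi)$ is a maximal antichain iff $\sigma A$ is a maximal antichain of $\C(T_\eta)$.

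For $\xi\le\eta\le\zeta\le\kappa$ and $\sigma\in\Sigma(\xi,\zeta)$, define $\sigma^\eta\in\Sigma(\xi,\eta)$ by $\sigma^\eta(t):=\sigma(t)\restriction\eta$. Then
\begin{equation}\label{factor}\tag{$*$}
\sigma=\rho\circ\sigma^\eta\quad\text{for some }\rho\in\Sigma(\eta,\zeta).
\end{equation}
Indeed, let $\rho$ send $\sigma^\eta(t)$ to $\sigma(t)$, and let it extend every other node of $T_\eta$ by zeros.

\begin{definition}
For $0<\eta\le\kappa$, a sequence $\langle(F_\xi,P_\xi)\mid\xi<\eta\rangle$ is \emph{coherent} if each $(F_\xi,P_\xi)$ is a $\xi$-approximation and, for all $\xi\le\xi'<\eta$,
\begin{itemize}
\item $F_\xi\s F_{\xi'}$, and
\item $\sigma p\in P_{\xi'}$ whenever $p\in P_\xi$ and $\sigma\in\Sigma(\xi,\xi')$.
\end{itemize}
For such a sequence, we put
\[
F_{<\eta}:=\bigcup_{\xi<\eta}F_\xi\quad\text{and}\quad P_{<\eta}:=\{\sigma p\mid\xi<\eta,\ p\in P_\xi,\ \sigma\in\Sigma(\xi,\eta)\}.
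\]
\end{definition}

Thus $P_{<\eta}$ contains all possible copies on level $\eta$ of the earlier strings. The point of the next lemma is that these copies never conflict with one another.

\begin{lemma}\label{lift}
If $0<\eta<\kappa$ and $\langle(F_\xi,P_\xi)\mid\xi<\eta\rangle$ is coherent, then $(F_{<\eta},P_{<\eta})$ is an $\eta$-approximation.
\end{lemma}
\begin{proof}
As $\kappa$ is regular, $F_{<\eta}$ is a base and $|P_{<\eta}|<\kappa$. Consider two members $\sigma p$ and $\sigma'p'$ of $P_{<\eta}$, where $p\in P_\xi$, $p'\in P_{\xi'}$ and $\xi\le\xi'<\eta$. By coherence, $\bar p:=\sigma^{\xi'}p$ belongs to $P_{\xi'}$. So it is enough to show that $[\bar p\parallel p']\s[\sigma p\parallel\sigma'p']$.

Let $i\in[\bar p\parallel p']$, and let $u$ be in the domains of both $\sigma p(i)$ and $\sigma'p'(i)$. Write $u=\sigma(t)=\sigma'(t')$, with $t\in\dom(p(i))$ and $t'\in\dom(p'(i))$. Then $\sigma^{\xi'}(t)=u\restriction\xi'=t'$, and hence
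\[
(\sigma p(i))(u)=p(i)(t)=\bar p(i)(t')=p'(i)(t')=(\sigma'p'(i))(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
A \emph{task} is a triple $(\xi,\langle\bar p_\beta\mid\beta<\gamma\rangle,\langle\bar A_i\mid i\in I\rangle)$, where $\xi<\kappa$, $\gamma\in\Gamma$, each $\bar p_\beta$ is a $\xi$-string, and $\langle\bar A_i\mid i\in I\rangle$ is a local sequence of maximal antichains of $\C(T_\xi)$. By (L3) and $\kappa^{<\kappa}=\kappa$, there are $\kappa$ tasks. List them in order type $\kappa$, each appearing cofinally often.

We define a coherent sequence $\langle(F_\eta,P_\eta)\mid\eta<\kappa\rangle$ by recursion. Let $F_0:=\{I\}$, and let $P_0$ consist of the string with constant value $\emptyset$. At a stage $\eta>0$, we begin with the pair $(\Phi(\eta,F_{<\eta}),P_{<\eta})$, which is an $\eta$-approximation by Lemma~\ref{lift}. Let $(\xi,\langle\bar p_\beta\mid\beta<\gamma\rangle,\langle\bar A_i\mid i\in I\rangle)$ be the $\eta^{\text{th}}$ task.

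$\br$ Suppose that $\xi<\eta$ and that every $\bar p_\beta$ is in $P_\xi$. Go through all $\tau\in\Sigma(\xi,\eta)$ one at a time, taking unions at limit steps. For each $\tau$, extend the current approximation by applying Lemma~\ref{meet} to $\langle\tau\bar p_\beta\mid\beta<\gamma\rangle$ and $\langle\tau\bar A_i\mid i\in I\rangle$, and call the added string $q_{\eta,\tau}$. This takes fewer than $\kappa$ steps, so the outcome is an $\eta$-approximation. Let it be $(F_\eta,P_\eta)$.

$\br$ Otherwise, let $(F_\eta,P_\eta)$ be the pair with which we began.

In both cases coherence is maintained, because $F_\eta\supseteq F_{<\eta}$ and $P_\eta\supseteq P_{<\eta}$. Let $D$ be the local ultrafilter that Lemma~\ref{Phi} associates with $\langle F_\eta\mid\eta<\kappa\rangle$, and let $H:=P_{<\kappa}$.

Now suppose that $\langle p_\beta\mid\beta<\gamma\rangle$ and $\langle E_i\mid i\in I\rangle$ are as in the statement of the theorem. Choose a maximal antichain $A_i\s E_i$ depending only on $E_i$, so that $\langle A_i\mid i\in I\rangle$ is local.

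\medskip
\noindent\textbf{Claim.} \emph{There are a task $(\xi,\langle\bar p_\beta\mid\beta<\gamma\rangle,\langle\bar A_i\mid i\in I\rangle)$ and a map $\sigma\in\Sigma(\xi,\kappa)$ such that $\bar p_\beta\in P_\xi$ and $\sigma\bar p_\beta=p_\beta$ for all $\beta<\gamma$, and $\sigma\bar A_i=A_i$ for all $i\in I$.}
\begin{proof}
Let $S\s T_\kappa$ be the union of the domains of all the conditions $p_\beta(i)$ and of all members of the antichains $A_i$. By (L3), $|S|<\kappa$. Since $V[G]$ is a ccc extension of $V$, there is $S'\in V$ with $S\s S'\s T_\kappa$ and $|S'|<\kappa$.

For each $\beta<\gamma$, write $p_\beta=\sigma_\beta r_\beta$, where $\xi_\beta<\kappa$, $r_\beta\in P_{\xi_\beta}$ and $\sigma_\beta\in\Sigma(\xi_\beta,\kappa)$. Pick $\xi<\kappa$ above all the $\xi_\beta$, and so large that $u\mapsto u\restriction\xi$ is injective on $S'$. As $S'\in V$, there is $\sigma\in\Sigma(\xi,\kappa)$ such that $\sigma(u\restriction\xi)=u$ for all $u\in S'$.

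Put $\bar p_\beta:=(\sigma_\beta)^\xi r_\beta$, which is in $P_\xi$ by coherence. If $t\in\dom(r_\beta(i))$, then $\sigma_\beta(t)\in S$, so $\sigma((\sigma_\beta)^\xi(t))=\sigma_\beta(t)$. This shows that $\sigma\bar p_\beta=p_\beta$. Put $\bar A_i:=\{a\in\C(T_\xi)\mid\sigma a\in A_i\}$. Since $S\s\im(\sigma)$, we have $\sigma\bar A_i=A_i$, and so $\bar A_i$ is a maximal antichain.
\end{proof}

Let $\eta>\xi$ be a stage at which this task is listed, and put $\tau:=\sigma^\eta$. Using \eqref{factor}, fix $\rho\in\Sigma(\eta,\kappa)$ with $\sigma=\rho\circ\tau$. Then $q:=\rho q_{\eta,\tau}$ belongs to $H$. For every $i$, the condition $q(i)$ extends a member of $\rho\tau\bar A_i=A_i$, and therefore lies in $E_i$. For every $\beta<\gamma$, we have $p_\beta=\rho\tau\bar p_\beta$, so that
\[
\{i\mid q(i)\supseteq p_\beta(i)\}=\{i\mid q_{\eta,\tau}(i)\supseteq\tau\bar p_\beta(i)\}\in F_\eta\s D.\qedhere
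\]
\end{proof}

\section{Hausdorff ultrafilters over the continuum}\label{sec:continuum}

We keep the setting of Section~\ref{sec:generic}, and assume in addition that $\kappa$ is measurable in $V$. Measurability enters only through the following well-known fact, which goes back to Prikry \cite{prikry}.

\begin{fact}\label{measure}
In $V[G]$, there is a $\C(T_\kappa)$-name $\dot W$ that is forced to have the following properties:
\begin{enumerate}
\item $\dot W$ is an ultrafilter on $\mathcal P(\kappa)^{V[G]}$ containing every club of $\kappa$ from $V[G]$;
\item for every $h:\kappa\to\kappa$ in $V[G]$, either $h^{-1}\{\beta\}\in\dot W$ for some $\beta<\kappa$, or $\{\alpha<\kappa\mid h(\alpha)\ge\alpha\}\in\dot W$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. In $V$, the set $j(\kappa)\setminus\kappa$ has size $2^\kappa$, so $j(\C(\kappa))=\C(j(\kappa))$ may be identified with $\C(\kappa)\times\C(T_\kappa)$. If $G'$ is $\C(T_\kappa)$-generic over $V[G]$, then $j$ lifts to $j^+:V[G]\to M[G][G']$. Let $\dot W$ name the set of all $A\in\mathcal P(\kappa)^{V[G]}$ with $\kappa\in j^+(A)$. Clause~(1) is clear, and the alternatives of Clause~(2) correspond to $j^+(h)(\kappa)<\kappa$ and $j^+(h)(\kappa)\ge\kappa$.
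\end{proof}

For $X\s I\times\kappa$ and $i\in I$, write $(X)_i:=\{\alpha<\kappa\mid(i,\alpha)\in X\}$. Let $\pi:I\times\kappa\to I$ be the projection to the first coordinate.

\begin{thm}\label{main}
In $V[G]$, there is a fine, Hausdorff, good local ultrafilter $U$ over $I\times\kappa$ such that
\begin{enumerate}
\item for every $X\in U$, there is $i\in I$ with $|(X)_i|=\kappa$;
\item every local function on $I\times\kappa$ whose range has size $<\kappa$ agrees on a set in $U$ with $h\circ\pi$, for some local function $h$ on $I$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $D$ and $H$ be given by Theorem~\ref{generic}. For $p\in H$ and a local $X\s I\times\kappa$, the set
\[
B(p,X):=\{i\in I\mid p(i)\Vdash_{\C(T_\kappa)}(X)_i\in\dot W\}
\]
is local. Define
\[
U:=\{X\s I\times\kappa\mid X\text{ is local, and }B(p,X)\in D\text{ for some }p\in H\}.
\]

\begin{claim}\label{common}
Let $\gamma\in\Gamma$, and let $\mathcal X\s U$ have size at most $|\gamma|$. Then there is $q\in H$ such that $B(q,X)\in D$ for all $X\in\mathcal X$.
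\end{claim}
\begin{proof}
For each $X\in\mathcal X$, pick $p_X\in H$ with $B(p_X,X)\in D$. By Theorem~\ref{generic}(2), there is $q\in H$ that extends each $p_X$ on a set in $D$. This $q$ works.
\end{proof}

\begin{claim}\label{ultra}
$U$ is a fine local ultrafilter that satisfies Clause~(1). Moreover, $Y\times C\in U$ for every $Y\in D$ and every club $C\s\kappa$.
\end{claim}
\begin{proof}
The last assertion follows from Fact~\ref{measure}(1). By the same fact, if $i\in B(p,X)$, then $(X)_i$ is unbounded in $\kappa$. This gives Clause~(1), and shows that $\emptyset\notin U$. Clearly, $U$ is closed upwards among local sets. It is closed under intersections by Claim~\ref{common}, since $B(q,X\cap X')=B(q,X)\cap B(q,X')$.

Given a local $X$, let $E_i$ be the set of conditions that decide the statement ``$(X)_i\in\dot W$''. Find $q\in H$ with $q(i)\in E_i$ for all $i$. Then $B(q,X)$ and $B(q,(I\times\kappa)\setminus X)$ cover $I$, so one of them is in $D$. Finally, $U$ is fine because $D$ is.
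\end{proof}

\begin{claim}\label{dichotomy}
For every local $f:I\times\kappa\to\kappa$, one of the following holds:
\begin{itemize}
\item[(a)] $f$ agrees on a set in $U$ with $h\circ\pi$, for some local $h:I\to\kappa$;
\item[(b)] $\{(i,\alpha)\mid f(i,\alpha)\ge\alpha\}\in U$.
\end{itemize}
\end{claim}
\begin{proof}
Let $E_i^0$ be the set of conditions that force $\{\alpha\mid f(i,\alpha)=\beta\}\in\dot W$ for some particular $\beta<\kappa$. Let $E_i^1$ be the set of conditions that force $\{\alpha\mid f(i,\alpha)\ge\alpha\}\in\dot W$. By Fact~\ref{measure}(2), $\langle E_i^0\cup E_i^1\mid i\in I\rangle$ is a local sequence of dense open sets. Find $q\in H$ with $q(i)\in E_i^0\cup E_i^1$ for all $i$. If $\{i\mid q(i)\in E_i^1\}\in D$, then $q$ witnesses (b). Otherwise, $\{i\mid q(i)\in E_i^0\}\in D$. For $i$ in this set, let $h(i)$ be the unique corresponding $\beta$, and put $h(i):=0$ elsewhere. Then $h$ is local, and $q$ witnesses (a).
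\end{proof}

A function whose range has size $<\kappa$ may be regarded as a bounded function into $\kappa$. For such a function (b) is impossible, by Clause~(1). This proves Clause~(2).

\begin{claim}
$U$ is good.
\end{claim}
\begin{proof}
Let $\gamma\in\Gamma$, and let $\langle X_s\mid s\in[\gamma]^{<\omega}\rangle$ be a sequence of members of $U$. By Claim~\ref{common}, fix $q\in H$ such that $Y_s:=B(q,X_s)$ is in $D$ for all $s$. Let $d:I\to[\gamma]^{<\omega}$ witness the goodness of $D$ for $\langle Y_s\mid s\in[\gamma]^{<\omega}\rangle$. For $\beta<\gamma$, consider the local set
\[
X^\beta:=\{(i,\alpha)\mid\beta\in d(i)\ \&\ (i,\alpha)\in X_{d(i)}\}.
\]
If $\beta\in d(i)$ and $i\in Y_{d(i)}$, then $(X^\beta)_i=(X_{d(i)})_i$, and $q(i)$ forces this set into $\dot W$. Hence $B(q,X^\beta)\in D$, and $d\circ\pi$ is as required.
\end{proof}

\begin{claim}
$U$ is Hausdorff.
\end{claim}
\begin{proof}
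Let $f,g$ be local functions on $I\times\kappa$ that do not agree on a set in $U$. As $|I\times\kappa|=\kappa$, we may assume that they take values in $\kappa$. For each of the two functions that satisfies alternative~(a) of Claim~\ref{dichotomy}, fix a witness $h$. Let $Z$ be the union of the ranges of these witnesses, of which there are at most two. Fix $\delta\in\Gamma$ such that $f$, $g$ and the witnesses are $\delta$-local. For $\alpha<\kappa$, put
\[
Z_\alpha:=\{f(i,\alpha),g(i,\alpha)\mid i\in I\}\setminus\alpha.
\]
The sets $Z$ and $Z_\alpha$ have size at most $|\delta|<\kappa$. So
\[
C:=\{\alpha<\kappa\mid Z\s\alpha\ \&\ \forall\beta<\alpha\,(Z_\beta\s\alpha)\}
\]
is a club, and the sets $Z$ and $Z_\alpha$, for $\alpha\in C$, are pairwise disjoint. Choose $e:\kappa\to\delta+\delta$ that maps $Z$ injectively into $\delta$, and maps each $Z_\alpha$ with $\alpha\in C$ injectively into $[\delta,\delta+\delta)$. Thus $e$ is injective on $Z\cup Z_\alpha$ for every $\alpha\in C$.

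By Claims \ref{ultra} and \ref{dichotomy}, for $U$-almost all $(i,\alpha)$ we have that $\alpha\in C$, and that $f(i,\alpha)$ and $g(i,\alpha)$ are distinct elements of $Z\cup Z_\alpha$. Consequently, $e\circ f$ and $e\circ g$ differ at $U$-almost every point. Their ranges have size $<\kappa$, so Clause~(2) gives local functions $f',g'$ on $I$ and a set $X\in U$ such that, for all $(i,\alpha)\in X$,
\[
e(f(i,\alpha))=f'(i)\ne g'(i)=e(g(i,\alpha)).
\]
Since $D$ is Hausdorff, there is $Y\in D$ on which $f'$ and $g'$ either agree or have disjoint images. The set $X':=X\cap(Y\times\kappa)$ is in $U$. In particular it is nonempty, so $f'$ and $g'$ do not agree on $Y$. It follows that $e[f[X']]\cap e[g[X']]=\emptyset$, and hence $f[X']\cap g[X']=\emptyset$.
\end{proof}

All the assertions of the theorem have now been verified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $U$ be given by Theorem~\ref{main} for the cardinal $\nu<\kappa$. By Proposition~\ref{translate}(1), $U$ is a $\nu$-regular, $\nu^+$-good Hausdorff ultrafilter over $I\times\kappa$, which is a set of size $\cc$. It is uniform by Theorem~\ref{main}(1). As $U$ is fine, the members of $\pi_*U$ are cofinal in $I$, and so have size $\nu$. By Theorem~\ref{main}(2), $\pi$ is a finest partition into $\nu$ pieces.
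\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $U$ be given by Theorem~\ref{main} for $\nu=\kappa$. By Proposition~\ref{translate}(2), $\R_U$ is a $\cc$-saturated Hausdorff nonstandard real line. Fix an injective sequence of reals $\langle r_\alpha\mid\alpha<\kappa\rangle$, and let $a\in\R_U$ be represented by the local function $(i,\alpha)\mapsto r_\alpha$. By Theorem~\ref{main}(1), $U_a$ is uniform.
\end{proof}

\begin{remark}
If $U$ is as in Theorem~\ref{thmB}, then the ultrapower of any structure of size $<\cc$ by $U$ is isomorphic to its ultrapower by $\pi_*U$. In particular, $|\omega^\R/U|=\cc$, whereas a regular ultrafilter over $\R$ gives an ultrapower of $\omega$ of size $2^\cc$.
\end{remark}

We now drop the standing assumptions and turn to optimality. By Fact~\ref{bound}, Theorem~\ref{thmC} cannot hold with $\cc^+$ in place of $\cc$. As for the large cardinal hypothesis, we have the following, in which $\mathbf K$ denotes the Dodd--Jensen core model.

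\begin{fact}[Donder, \cite{donder}]\label{donder}
Suppose that there is no inner model with a measurable cardinal, and that $U$ is a uniform ultrafilter over an uncountable cardinal $\theta$. Then $U$ is $\lambda$-regular for every infinite $\lambda<\theta$. If, in addition, $\theta$ is singular or $(\theta^+)^{\mathbf K}=\theta^+$, then $U$ is regular.
\end{fact}

\begin{cor}\label{equi}
The following are equiconsistent over $\zfc$:
\begin{enumerate}
\item there is a measurable cardinal;
\item $\ch$ fails, and $\R$ carries a uniform Hausdorff ultrafilter with a finest partition into $\aleph_0$ pieces.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thmB} produces a model of (2) from a model of (1). Conversely, let $U$ be as in (2). By Fact~\ref{donder}, it suffices to show that $U$ is not $\aleph_1$-regular. Suppose that $\langle X_\beta\mid\beta<\omega_1\rangle$ is a point-finite sequence in $U$. The map $x\mapsto\{\beta\mid x\in X_\beta\}$ has range of size $\aleph_1<\cc$, so it takes only countably many values on some $X\in U$. Then $X\cap X_\beta=\emptyset$ for all but countably many $\beta$, which is absurd.
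\end{proof}

\section{Open questions}\label{sec:questions}

In our models, the continuum is weakly inaccessible.

\begin{q}
Is it consistent that $\cc=\aleph_2$, or that $\cc$ is singular, while $\R$ carries a uniform Hausdorff ultrafilter?
\end{q}

The proof of Theorem~\ref{generic} relies on $\mac$, and on the fact that pairwise compatible Cohen conditions can be amalgamated.

\begin{q}
Does $\R$ carry a uniform Hausdorff ultrafilter after adding measurably many random reals?
\end{q}

\begin{q}
Can the nonstandard real line of Theorem~\ref{thmC} be taken to be an ultrapower?
\end{q}

\end{document}
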